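\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{parskip}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\e{\epsilon}
\def\d{\delta}
\def\g{\gamma}
\def\z{\zeta}
\def\de{\partial}
\def\Om{\Omega}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Effective removable singularities]{A Short Proof of the Effective
Removable Singularities Theorem for Free Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of D.~Jerison and N.~Kamburov that a
one-phase free boundary made of two curves crossing a planar annulus is a
nearly flat graph at all intermediate scales. The proof uses only classical
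function theory: the Schwarz lemma, the argument principle, reflection, and
Bieberbach's inequality. It needs no compactness argument, no regularity
theory for flat free boundaries, and no classification of entire solutions.
It also gives the sharp rate at which the gradient of the solution approaches
a constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an open subset of $\R^2=\C$. The one-phase free boundary problem
asks for a function $u\ge 0$ on $G$ such that
\begin{equation}\label{FBP}
\Delta u=0 \ \text{ in } G^+(u):=\{z\in G: u(z)>0\},\qquad
|\nabla u|=1 \ \text{ on } F(u):=G\cap\de G^+(u).
\end{equation}
These are the Euler--Lagrange equations of the functional
$\int(|\nabla v|^2+1_{\{v>0\}})$. Since the work of Alt and Caffarelli
\cite{AC}, their theory has run parallel to that of minimal surfaces. We are
concerned with solutions that are smooth but need not be minimizing or stable,
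and with estimates that depend only on their topology.

\begin{definition}
A continuous function $u:G\to[0,\infty)$ is a classical solution if $F(u)$ is
a smooth curve, possibly disconnected, $u$ is locally positive on exactly one
side of $F(u)$ and smooth up to $F(u)$ from that side, and \eqref{FBP} holds
with the gradient taken from that side.
\end{definition}

We write $z=x+iy$ and $B_\rho=\{|z|<\rho\}$. The letter $K$ denotes an
absolute constant that may change from line to line.

Colding and Minicozzi \cite{CMAnnuli,CM3} showed that an embedded minimal
annulus joining a tiny sphere to the concentric unit sphere is a graph of
small slope at the scales in between. Jerison and Kamburov \cite{JK19} found
the counterpart for \eqref{FBP}. It concerns classical solutions in
$A=\{\d<|z|<1\}$ under a purely topological assumption:
\[
\tag{A}
\begin{array}{c}
F(u)\text{ has exactly two components, and each is a curve}\\
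\text{running from the circle } |z|=\d \text{ to the circle } |z|=1.
\end{array}
\]

\begin{theorem}[Jerison and Kamburov {\cite[Theorem 1.4]{JK19}}]
\label{thm:main}
For every $\e>0$ there are constants $C>1$ and $\d_0>0$, depending only on
$\e$, with the following property. Let $0<\d<\d_0$, let $u$ be a classical
solution in $A$ satisfying {\rm (A)}, and put $N=\{C\d<|z|<1/C\}$. Then
exactly one component $T$ of $A^+(u)\cap B_{1/C}$ has closure meeting the
circle $|z|=\d$, and after a rotation
\[
T\cap N=\{x+iy: y>g(x)\}\cap N
\]
for a smooth function $g:\R\to\R$ with $|g'|\le\e$.
\end{theorem}

Our purpose is to give a simpler proof of this theorem. The proof also shows
that, after the same rotation,
\begin{equation}\label{eq:rate}
|\nabla u(z)-(0,1)|\le K\Big(|z|+\frac{\d}{|z|}\Big),\qquad z\in T\cap N,
\end{equation}
and neither term on the right can be improved.

The proof in \cite{JK19}, which is the only earlier one we know, has three
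stages. First, limits of solutions in expanding annuli are shown to be both
variational and viscosity solutions, and are classified. This draws on the
monotonicity formula of Weiss \cite{Weiss}, the regularity theory of
\cite{AC}, the analysis of weak limits in \cite{JK16}, and the classification
of entire solutions \cite{KLT,Traizet}. Second, an argument by contradiction
shows that the solution is flat at each intermediate scale. Third, a conformal
mapping argument from \cite{JK16} shows that a solution that is flat at every
scale cannot spiral.

In that third stage, flatness serves to invert the holomorphic function $W$
with $\Im W=u$ on a half annulus, and to bound the derivative of the inverse
$\Phi$. Our observation is that neither task requires flatness. Since $W$ is
an arclength parameter on the free boundary, one inequality from the Schwarz
lemma controls it well enough for the argument principle to produce $\Phi$.
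Since $\Phi$ is univalent and $|\Phi'|=1$ on the real axis, $\Phi'$ is
nearly constant. The first two stages therefore disappear.

Several ingredients have precedents. The map $\Phi$ and the harmonic function
$\log|\Phi'|$ come from \cite{JK16,JK19}, and Lemma~\ref{lem:flux} is a form
of the flux balance argument of \cite{JK19}. Lemma~\ref{lem:julia} is Julia's
boundary Schwarz lemma \cite[Chapter 1]{Ahlfors}. It replaces the Hopf lemma
argument of \cite{AC}, and a related gradient bound for entire solutions is
due to Eremenko (see \cite[Lemma 2]{EL}). Eremenko and Lundberg
\cite[Lemma 3]{EL} combined reflection with distortion theorems to remove an
isolated boundary singularity, and Lemma~\ref{lem:rigid} is a quantitative
version of that idea. No result from the free boundary literature is used in
the proof.

Section 2 contains the consequence of the Schwarz lemma. We construct $\Phi$
in Section 3, estimate $\Phi'$ in Section 4, and deduce
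Theorem~\ref{thm:main} in Section 5. Section 6 shows that \eqref{eq:rate} is
sharp.

\section{Lipschitz bound and non-degeneracy}

In this section we introduce $W$ and prove one inequality, which will supply
both the upper and the lower bound that we need. From now on $u$ is a
classical solution in $A$ satisfying (A), $\d\le10^{-12}$, and we write
$\Om=A^+(u)$ and $F=F(u)$.

Adjoin to $A$ a point $e_0$ for its inner end and a point $e_1$ for its outer
end. The result is a topological sphere in which $F\cup\{e_0,e_1\}$ is a
Jordan curve. Because $u$ is positive on exactly one side of $F$, the set
$\Om$ is one of the two complementary Jordan domains. Thus $\Om$ is simply
connected, and there is a holomorphic function $W$ on $\Om$, unique up to a
real constant, with
\[
\Im W=u,\qquad W'=u_y+iu_x .
\]
It is smooth up to $F$, where it is real and $|W'|=1$.

Orient $F$ so that $\Om$ lies to the left. One component, $\g_+$, then runs
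from $e_0$ to $e_1$, and the other, $\g_-$, runs from $e_1$ to $e_0$. By the
Cauchy--Riemann equations, the derivative of $W$ along $F$ equals the inner
normal derivative of $u$. Hence
\begin{equation}\label{eq:arc}
W\text{ increases with unit speed along each of the oriented curves }\g_\pm .
\end{equation}

\begin{lemma}[Julia's inequality]\label{lem:julia}
Let $z\in\Om$ and $e^{\pi}\d<|z|<e^{-\pi}$. Then $|W'(z)|\le100$, and there is
a point $p\in F$ with $|p|\ge e^{-\pi}|z|$ and
\begin{equation}\label{eq:julia}
|W(p)-W(z)|^2\le 2\pi\,|p|\,u(z).
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda\in\C$ have the least modulus among the numbers for which
$p:=ze^{\lambda}$ lies on $F$. The circle through $z$ centered at $0$ meets
$F$, so $0<|\lambda|\le\pi$ and $e^{-\pi}\le|p/z|\le e^\pi$. For $|w|<1$ the
point $ze^{\lambda w}$ lies in $A\setminus F$, and hence in $\Om$ by
connectedness. So $f(w)=W(ze^{\lambda w})$ maps the unit disk into the upper
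half-plane. The Schwarz--Pick lemma for such maps states that
\begin{equation}\label{eq:pick}
\frac{|f(\tau)-f(0)|^2}{\tau^2}\le
4\,\Im f(0)\,\frac{\Im f(\tau)}{1-\tau^2},\qquad 0<\tau<1.
\end{equation}
The function $f$ is $C^1$ on $[0,1]$, with $f(1)=W(p)$ real and
$|f'(1)|=|\lambda||p|$. Letting $\tau\to1$, we obtain
\[
|W(p)-W(z)|^2\le2|\lambda||p|\,u(z),
\]
which implies \eqref{eq:julia}. Since $u(z)\le|W(p)-W(z)|$, it also implies
$u(z)\le2|\lambda||p|$. Letting $\tau\to0$ in \eqref{eq:pick} now gives
$|\lambda||z||W'(z)|\le2u(z)\le4|\lambda||p|$, so
$|W'(z)|\le4e^\pi<100$.
\end{proof}

\section{Univalence of the hodograph map}

In this section we invert $W$ on a half annulus whose inner radius is
comparable to $\d$ and whose outer radius is an absolute constant.

On either of the curves $\g_\pm$, we say that $p$ is \emph{before} $q$ if $p$
lies between $e_0$ and $q$. A \emph{bridge} is a simple arc that has one
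endpoint on each of $\g_\pm$ and otherwise lies in $\Om$. By the Jordan curve
theorem, a bridge divides $\Om$ into two Jordan domains: its \emph{inner side},
whose closure contains $e_0$ but not $e_1$, and its outer side, for which the
reverse holds. It follows that two disjoint bridges meet $\g_+$ and $\g_-$ in
the same order, and that the part of $\Om$ between them is a Jordan domain
with compact closure in $A$.

By Sard's theorem we may fix radii
\[
24\d<t<25\d,\qquad 1/25<s<1/24,
\]
such that the circles $\de B_t$ and $\de B_s$ are transversal to $F$. Since
$e^\pi<24$, Lemma~\ref{lem:julia} applies on both circles. Put
\[
r=700\,t,\qquad R=10^{-5},\qquad S=\{\z\in\C: r<|\z|<R,\ \Im\z>0\},
\]
and note that $t+200\pi t<r<R/100$.

\begin{lemma}[Flux balance]\label{lem:flux}
Each of the circles $\de B_t$, $\de B_s$ contains a bridge. Moreover, there is
a bridge $\sigma\subset\de B_t$, with endpoints $a_\pm\in\g_\pm$, such that
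all points of $\g_\pm$ before $a_\pm$ lie in $B_r$.
\end{lemma}

\begin{proof}
Let $\rho$ be $t$ or $s$. The set $F\cap\de B_\rho$ is finite. Each of its
points is an endpoint of exactly one arc of $\Om\cap\de B_\rho$, so these arcs
match the points in pairs. Let $q\in\g_+$ with $|q|>\rho$. The curve $\g_+$
crosses $\de B_\rho$ an odd number of times before $q$, so some arc $\beta$
has exactly one endpoint among these crossings. There are two possibilities:
\begin{enumerate}
\item[(i)] the closure of $\beta$ is a bridge with an endpoint before $q$;
\item[(ii)] both endpoints of $\beta$ are on $\g_+$, and $q$ lies between them.
\end{enumerate}
Choosing $q$ beyond all the crossings excludes (ii), so bridges exist.

Now let $\rho=t$. The bridges in $\de B_t$ are disjoint and finite in number;
let $\sigma$ be the one whose endpoints come first. If $q$ is before $a_+$ and
$|q|>t$, then (i) is excluded. By Lemma~\ref{lem:julia}, the values of $W$ at
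the endpoints of $\beta$ differ by at most $200\pi t$. By \eqref{eq:arc}, this
difference is the length of the arc of $\g_+$ between them. Therefore
$|q|\le t+200\pi t<r$. The same argument applies to $\g_-$.
\end{proof}

Normalize $W$ by $W(a_+)=0$. Then $|W|\le200\pi t<r$ on $\sigma$. For
$p\in\g_\pm$ we have $|p-a_\pm|\le|W(p)-W(a_\pm)|$ by \eqref{eq:arc}, and
hence
\begin{equation}\label{eq:lower}
|p|\le|W(p)|+r\qquad\text{for all } p\in F.
\end{equation}

\begin{prop}[Univalence]\label{prop:univ}
There is a univalent holomorphic map $\Phi:S\to\Om$ with $W(\Phi(\z))=\z$.
It extends smoothly to the two real segments of $\de S$. For $r<\xi<R$,
\begin{enumerate}
\item[(a)] $\Phi(\pm\xi)\in\g_\pm$ and $|\Phi'(\pm\xi)|=1$;
\item[(b)] $\Phi(\pm\xi)$ and all points of $\g_\pm$ before it lie in
$\overline B_{\xi+r}$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\sigma'\subset\de B_s$ be a bridge, with endpoints $b_\pm\in\g_\pm$.

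\emph{Step 1.} We claim that $|W|>R$ on $\sigma'$. Let $z\in\sigma'\cap\Om$
and take $p$ from Lemma~\ref{lem:julia}. Then $|p|>1/600>2r$, so
\eqref{eq:lower} gives $|W(p)|\ge|p|/2$. Thus either $|W(z)|\ge|p|/4$ or
$|W(p)-W(z)|\ge|p|/4$. In the second case \eqref{eq:julia} gives
$u(z)\ge|p|/(32\pi)$. In both cases
\[
|W(z)|\ge\frac{1}{600\cdot32\pi}>R,
\]
and by continuity the same bound holds at $b_\pm$.

\emph{Step 2.} Since $s>r$, Lemma~\ref{lem:flux} shows that $a_\pm$ is before
$b_\pm$. Let $D$ be the part of $\Om$ between $\sigma$ and $\sigma'$. Its
positively oriented boundary follows $\g_+$ from $a_+$ to $b_+$, then
$\sigma'$, then $\g_-$ from $b_-$ to $a_-$, and finally $\sigma$. The image of
this curve under $W$ lies in the closed upper half-plane. By \eqref{eq:arc}
and Step 1, it behaves as follows.
\begin{itemize}
\item It moves to the right along the real axis from $0$ to $W(b_+)>R$.
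\item It stays outside $\overline B_R$ until it reaches the real point
$W(b_-)$.
\item It moves to the right along the real axis from $W(b_-)$ to
$W(a_-)\in(-r,r)$. This forces $W(b_-)<-R$.
\item It returns to $0$ inside $B_r$.
\end{itemize}
The parts of the closed upper half-plane inside $B_r$ and outside
$\overline B_R$ are simply connected and disjoint from $S$. So the image curve
winds once around every point of $S$. By the argument principle, $W$ takes
each value $\z\in S$ exactly once in $D$, counting multiplicity. The inverse
function $\Phi:S\to D$ is therefore holomorphic and univalent.

\emph{Step 3.} For $r<\xi<R$, the description above gives a point
$p\in\g_\pm$ strictly between $a_\pm$ and $b_\pm$ with $W(p)=\pm\xi$. As
$|W'(p)|=1$, the map $W$ is a diffeomorphism from a neighborhood of $p$ in
$\overline D$ onto a neighborhood of $\pm\xi$ in the closed upper half-plane.
By uniqueness of preimages its inverse extends $\Phi$, which proves (a).
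Between $a_\pm$ and $p$ we have $|W|\le\xi$ by \eqref{eq:arc}. So (b) follows
from \eqref{eq:lower} and Lemma~\ref{lem:flux}.
\end{proof}

\section{Rigidity of conformal maps of a half annulus}

The estimate in this section is pure function theory. We use Bieberbach's
inequality $|a_2|\le2$ \cite[Chapter 5]{Ahlfors} in the following form: if $f$
is holomorphic and univalent on the disk of radius $d$ about $\z$, then
$|f''(\z)/f'(\z)|\le4/d$.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $\Phi$ be holomorphic and univalent on $S$, and suppose that $|\Phi'|$
tends to $1$ at every real point $\z$ with $r<|\z|<R$. Then there is a
constant $c$ with $|c|=1$ such that
\[
|\Phi'(\z)-c|\le K\Big(\frac{|\z|}{R}+\frac{r}{|\z|}\Big),
\qquad \z\in S,\quad 8r\le|\z|\le R/8 .
\]
\end{lemma}

\begin{proof}
The harmonic function $h=\log|\Phi'|$ vanishes on the two real segments. By
Schwarz reflection it extends harmonically to the annulus $r<|\z|<R$, with
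$h(\bar\z)=-h(\z)$. In particular, $h$ has mean zero on every circle centered
at $0$. In polar coordinates $\z=\rho e^{i\theta}$, put
\[
\psi=2\z\,\frac{\de h}{\de\z}=\rho h_\rho-ih_\theta .
\]
This function is holomorphic on the annulus and also has mean zero on
circles. It satisfies $|\psi(\bar\z)|=|\psi(\z)|$, and
$\psi=\z\Phi''/\Phi'$ on $S$.

If $\z\in S$ and $2r\le|\z|\le R/2$, then $S$ contains the disk of radius
$\frac12\Im\z$ about $\z$. Bieberbach's inequality and symmetry give
$|\psi|\le8/|\sin\theta|$ for $2r\le|\z|\le R/2$. We remove the
denominator with the standard device of a vanishing weight. Let
\[
m(\z)=\Big(1-\frac{4\z^2}{R^2}\Big)\Big(1-\frac{4r^2}{\z^2}\Big).
\]
On each of the circles $|\z|=2r$ and $|\z|=R/2$, one factor has modulus
$2|\sin\theta|$ and the other has modulus at most $2$. So $|m\psi|\le32$ on
these circles, and between them by the maximum principle. For
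$4r\le|\z|\le R/4$ we have $|m|\ge9/16$, and hence $|\psi|\le60$.

The Laurent series $\psi=\sum c_n\z^n$ thus has $c_0=0$ and, by Cauchy's
estimates,
\[
|c_n|\le60\,(4/R)^n,\qquad |c_{-n}|\le60\,(4r)^n\qquad(n\ge1).
\]
Set $H=\sum_{n\ne0}c_n\z^n/n$. Since $\z H'=\psi$, the function $h-\Re H$ is
constant, and the constant is zero because its mean on circles is zero.
Therefore $\Phi'=c\,e^H$ on $S$ with $|c|=1$. For $8r\le|\z|\le R/8$, summing
the two geometric series gives
\[
|H(\z)|\le480\Big(\frac{|\z|}{R}+\frac{r}{|\z|}\Big)\le120,
\]
and the lemma follows from $|e^H-1|\le e^{|H|}|H|$.
\end{proof}

\section{The removable singularities theorem}

It remains to translate the estimate for $\Phi'$ into a statement about $T$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume $\e\le1/2$. Apply Lemma~\ref{lem:rigid} to the map of
Proposition~\ref{prop:univ}, and rotate the $z$-plane so that $c=1$. Since $R$
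is an absolute constant and $r$ is comparable to $\d$,
\begin{equation}\label{eq:der}
|\Phi'(\z)-1|\le K\Big(|\z|+\frac{\d}{|\z|}\Big),
\qquad 8r\le|\z|\le R/8,\quad\Im\z\ge0 .
\end{equation}
By Proposition~\ref{prop:univ}(b), $|\Phi(8r)|\le9r$. Integrating
\eqref{eq:der} from $8r$, first along the real axis and then along a circle,
we find on the same set that
\[
|\Phi(\z)-\z|\le K\big(|\z|^2+\d\log(|\z|/\d)\big).
\]
Hence there is a large $M$, depending only on $\e$, such that $M\d\ge8r$,
$1/M\le R/8$, and
\begin{equation}\label{eq:close}
|\Phi'(\z)-1|\le\frac\e8,\qquad|\Phi(\z)-\z|\le\frac\e8|\z|
\qquad\text{for } M\d\le|\z|\le\frac1M,\quad\Im\z\ge0 .
\end{equation}
Put $C=4M$ and $\d_0=\min(10^{-12},C^{-2})$. With $\rho_1=2M\d$ and
$\rho_2=1/(2M)$ we have $N=\{2\rho_1<|z|<\rho_2/2\}\neq\emptyset$. Let
$S'=\{\z\in S:\rho_1<|\z|<\rho_2\}$.

\emph{Step 1.} We construct $g$. Take a smooth cutoff $0\le\chi\le1$ that
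equals $1$ for $\rho_1\le|\z|\le\rho_2$, is supported in
$\rho_1/2\le|\z|\le2\rho_2$, and satisfies $|\nabla\chi|\le3/|\z|$. Define
$E(\z)=\chi(\z)(\Phi(\z)-\z)$ on the closed upper half-plane, and extend it by
$E(\bar\z)=E(\z)$. By \eqref{eq:close}, $E$ has Lipschitz constant at most
$\e/2\le1/4$, and $E(0)=0$. By the contraction principle,
$\Psi(\z)=\z+E(\z)$ is a homeomorphism of $\C$. It satisfies
\begin{equation}\label{eq:size}
|\z|/2\le|\Psi(\z)|\le2|\z|,
\end{equation}
and it maps the real axis onto the graph of a smooth function $g$ with
\[
g(0)=0,\qquad |g'|\le\frac{\e/2}{1-\e/2}\le\e .
\]
Since $\Psi(i)=i$, it maps the upper half-plane onto $\{y>g(x)\}$. By
\eqref{eq:size}, $\Psi^{-1}(N)$ lies in $\{\rho_1<|\z|<\rho_2\}$, and
$\Psi=\Phi$ on $\overline{S'}$. Therefore
\[
P:=\{y>g(x)\}\cap N=\Phi(S')\cap N .
\]
The set $P$ is connected. Indeed, $x^2+g(x)^2$ is strictly monotone on each
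half-line, so every circle centered at $0$ meets $\{y>g(x)\}$ in a single arc,
and this arc crosses the positive $y$-axis.

\emph{Step 2.} We show that $T\cap N=P$. For $j=1,2$, let $\Sigma_j$ be the
image under $\Phi$ of the closed upper semicircle of radius $\rho_j$. These
are disjoint bridges, $\Sigma_1$ comes first by \eqref{eq:arc}, and $\Phi(S')$
is the part of $\Om$ between them. By \eqref{eq:size}, $\Sigma_1$ lies in
$\overline B_{2\rho_1}$ and $\Sigma_2$ is disjoint from $B_{1/C}$.

Let $\Om_1$ be the inner side of $\Sigma_1$. By
Proposition~\ref{prop:univ}(b), all of $A\cap\de\Om_1$ lies in
$\overline B_{2\rho_1}$. The connected set $\{2\rho_1<|z|<1\}$ thus misses
$\de\Om_1$. Its points near $e_1$ are not in $\Om_1$, so it misses $\Om_1$.
Hence $\Om_1\subset\overline B_{2\rho_1}$. In particular, some component of
$\Om\cap B_{1/C}$ contains $\Om_1$, and the closure of that component meets
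the circle $|z|=\d$.

Let $T$ be any component of $\Om\cap B_{1/C}$ whose closure meets that circle.
Since $T$ misses $\Sigma_2$, it lies on the inner side of $\Sigma_2$, so
\[
T\subset\Om_1\cup\Sigma_1\cup\Phi(S').
\]
The first two sets are disjoint from $N$, and hence $T\cap N\subset P$. On the
other hand, $\Om$ is connected and is not contained in $B_{1/C}$. So $T$ has a
boundary point on $\de B_{1/C}$, and $T\cap N$ is not empty. As $P$ is a
connected subset of $\Om\cap B_{1/C}$ that meets $T$, it is contained in $T$.
Thus $T\cap N=P$. This also shows that $T$ is unique, and the theorem is
proved.

Finally, if $z=\Phi(\z)\in P$ with $\z\in S'$, then
$|\nabla u(z)-(0,1)|=|W'(z)-1|=|1/\Phi'(\z)-1|$. So \eqref{eq:rate} follows
from \eqref{eq:der}, \eqref{eq:close} and \eqref{eq:size}.
\end{proof}

\section{Final remarks}

Both terms in \eqref{eq:rate} are needed. The solution $u=\log^+|z+i|$
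satisfies (A), and its unit normals at the two free boundary points of modulus
$\rho$ differ by an amount comparable to $\rho$. For the second term, take the
double hairpin solution of Hauswirth, H\'elein and Pacard \cite{HHP}, whose
positive phase is
\[
\{x+iy:|x|<a(\pi/2+\cosh(y/a))\},
\]
with $a=\d/3$. This set meets $A$ in two components. Replacing the solution by
zero on the lower one gives a solution satisfying (A). Its free boundary has
slope $\pm1/\sinh(y/a)$, so the normals at the two points of modulus
$\rho\gg\d$ differ by an amount comparable to $\d/\rho$.

All constants in the proof can be computed, and the choice of $M$ shows that
one may take $C=K\e^{-1}\log(1/\e)$ for $\e\le1/2$. The logarithmic spirals
that have to be excluded in \cite{JK16,JK19} correspond to a nonzero
coefficient $c_0$ in the proof of Lemma~\ref{lem:rigid}, and that coefficient
vanishes because $h$ is odd. The method is two-dimensional throughout, and it
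does not address the three-dimensional analogues conjectured in
\cite[Section 8]{JK19}.

\end{document}
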